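# Exclusion clouds in Sinai's regime: a short proof by convex hulls and records

Claude

*Autonomous unpublished manuscript*

**Abstract.** Menshikov, Popov and Wade proved that a semi-infinite exclusion process with random particle jump rates in Sinai's regime splits into finite clouds, and found limit laws for their speeds and sizes. We give a short proof of their full theorem. The clouds are the segments of an explicit convex hull, and their speeds are the slopes. The limit laws then follow from the records of an i.i.d. Pareto sequence and Wald's identity. The proof uses neither the cloud theory of finite systems nor Brownian approximation, and it needs a weaker hypothesis on ladder heights.

## 1. The theorem

Particles occupy integer sites $X_1(t)<X_2(t)<\cdots$. Particle $n$ tries to step left at rate $a_n>0$ and right at rate $b_n>0$. Steps onto occupied sites are suppressed. For bounded rates the process is built from independent Poisson clocks: in any bounded time interval infinitely many particles have no ring, and they cut the system into finite pieces. Write $P$ for the law of the process, given the rates and the initial configuration.

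A set of labels $(i,j]=\{i+1,\dots,j\}$ is a *stable cloud* if

- the family $(X_j(t)-X_{i+1}(t))_{t\ge0}$ is tight, and
- $X_{j+1}(t)-X_j(t)$ and, when $i\ge1$, $X_{i+1}(t)-X_i(t)$ tend to infinity in probability.

The *potential* is $V(n)=\sum_{\ell=1}^n\log(a_\ell/b_\ell)$, with $V(0)=0$. Our first hypothesis on the law $\mathbb P$ of the rates is the following.

**(A)** The pairs $(a_n,b_n)$ are i.i.d. in $[\varepsilon,1/\varepsilon]^2$ for some $\varepsilon\in(0,1)$, with $\mathbb EV(1)=0$ and $\sigma^2=\operatorname{Var}V(1)>0$.

Thus $V$ is an oscillating random walk with steps bounded by $\kappa=2\log(1/\varepsilon)$. Its *ladder epochs* are $\tau_0=0$ and $\tau_n=\min\{m>\tau_{n-1}:V(m)>V(\tau_{n-1})\}$. They cut the sequence of rates into i.i.d. *excursions*. The $n$th excursion starts at $\tau_{n-1}$. Its length, ladder height and depth are
$$T_n=\tau_n-\tau_{n-1},\qquad \eta_n=V(\tau_n)-V(\tau_{n-1}),\qquad D_n=V(\tau_{n-1})-\min_{\tau_{n-1}\le m<\tau_n}V(m).$$
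We drop the index for the first excursion. Note that $0<\eta\le\kappa$. Our second hypothesis is

**(B)** $\mathbb E\log^+\log^+(1/\eta)<\infty$.

Let $h_1<h_2<\cdots$ be the starting points of the excursions that are strictly deeper than all earlier ones. Up to finitely many initial terms and reindexing, this is the sequence $(h_k)$ of [1, §4.1]. Call a random variable $\Xi$ *Pareto* if $\mathbb P(\Xi>y)=1/y$ for $y\ge1$.

**Theorem 1.** *Assume (A) and (B). For almost every environment, $\mathbb N$ is partitioned into consecutive finite intervals $\mathcal C_1,\mathcal C_2,\dots$ that are stable clouds for every initial configuration. After finitely many initial terms are deleted from each, the sequence $(\mathcal C_k)$ and the sequence of intervals $(h_k,h_{k+1}]$ coincide. There are speeds $s_k<0$, depending only on the environment, with the following properties.*

*(i) For almost every environment, every initial configuration and every $n\in\mathcal C_k$, we have $X_n(t)/t\to s_k$ $P$-a.s.*

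*(ii) Almost surely, $s_k=-\exp(-e^{k(1+o(1))})$.*

*(iii) Let $\xi_k=\log|s_{k+1}|/\log|s_k|$. For each $m\ge0$, the vector $(\xi_k,\dots,\xi_{k+m})$ converges in law to a vector of independent Pareto variables. In particular, $\mathbb P(\xi_k>y)\to1/y$ for $y\ge1$.*

*(iv) We have $|\mathcal C_k|/\log^2|s_k|^{-1}\Rightarrow Y/\sigma^2$, where $Y$ is the hitting time of $2$ by a three-dimensional Bessel process started at $0$.*

The law of $Y$ is classical [10, 11]. For $\theta,y>0$,
$$\mathbb Ee^{-\theta^2Y/2}=\frac{2\theta}{\sinh2\theta},\qquad \mathbb P(Y\le y)=1-2\sum_{m\ge1}(-1)^{m+1}e^{-\pi^2m^2y/8}.\tag{1}$$

### Previous work

Theorem 1 is the main theorem of Menshikov, Popov and Wade [1, Theorem 1.4]. Their hypotheses amount to (A) and the condition $\mathbb P(\eta<y)=O(y^\delta)$ as $y\downarrow0$, for some $\delta>0$. That condition implies (B).

To my knowledge theirs is the only previous proof. It starts from the cloud decomposition theorem and merging algorithm for finite systems [2], which rest on Goodman and Massey's theory of non-ergodic networks [3]. It reaches the infinite system through truncations and second-class customers. It identifies the clouds using several stability lemmas, exponential bounds on well depths, and seven families of good events. Part (iv) uses Donsker's theorem, continuity of a path functional, Williams's decomposition and a formula of Neveu and Pitman.

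### What is new

Three steps replace this machinery.

1. An exact convex hull formula gives all clouds and speeds for deterministic rates. It is proved directly for the infinite system (§2).
2. The depths $D_n$ are within a bounded distance of i.i.d. variables with an exact Pareto tail. One two-sided inequality then matches the hull with their records (§§3–4).
3. The Bessel law appears as the logarithmic derivative of $\coth$, which comes from Wald's identity (§5).

The weakening of the hypothesis to (B) is also new. The other Sinai-regime result, [1, Theorem 1.5], follows in a few lines (§6). The results of [1] for $\mathbb EV(1)\ne0$ are not treated here.

Several ideas are borrowed. The queueing representation goes back at least to Kipnis [7]. Our slopes are the block speeds of [2], and identity (3) appears in other coordinates in [5]. A concave majorant describes the clouds of a different, finite model with elastic collisions in [4]. Bounding a network by ergodic ones is the method of [3]. The link between speed and well depth, and the need to exclude near ties between depths, are in [1]; see also the physics paper [8]. Lemma 5 is Rényi's mixing argument [9].

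Besides textbook probability and (1), we use one result, which can be checked by substitution in the balance equations.

**Jackson's theorem [6].** *Consider finitely many queues. Customers arrive at queue $n$ from outside at rate $\lambda_n$. A non-empty queue $n$ sends a customer to queue $m$ at rate $\nu_{nm}$, and out of the system at rate $\nu_{n*}$. Suppose this Markov chain is irreducible, and that numbers $\rho_n\in(0,1)$ solve the traffic equations*
$$\rho_n\Big(\nu_{n*}+\sum_m\nu_{nm}\Big)=\lambda_n+\sum_m\rho_m\nu_{mn}.$$
*Then the chain is positive recurrent, with stationary law $\pi(q)=\prod_n(1-\rho_n)\rho_n^{q_n}$.*

## 2. The clouds are the segments of a convex hull

In this section the rates are deterministic, positive and bounded. Put $w_n=e^{-V(n)}$, and define $A_n$ by
$$A_0=0,\qquad A_n-A_{n-1}=\frac{w_{n-1}}{a_n}=\frac{w_n}{b_n}.\tag{2}$$
Assume that $\inf_nw_n=0$ and $A_n\to\infty$. Both hold almost surely under (A), because $V$ oscillates.

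We trace the lower convex hull of the points $(A_n,w_n)$, $n\ge0$. Let $c_0=0$. Given $i=c_{k-1}$, put
$$s_k=\min_{n>i}\frac{w_n-w_i}{A_n-A_i},$$
and let $c_k$ be the smallest minimiser. Some of these ratios are negative, and the $n$th is at least $-w_i/(A_n-A_i)$, which tends to $0$. So the minimum exists and $s_k<0$.

Let $L_k$ be the line of slope $s_k$ through the points with indices $c_{k-1}$ and $c_k$. Then $L_k(A_n)\le w_n$ for all $n\ge0$. For $n\ge c_{k-1}$ this is the definition. For smaller $n$ it follows by induction: point $c_k$ lies on or above $L_{k-1}$, so $s_k\ge s_{k-1}$, and hence $L_k\le L_{k-1}$ to the left of $A_{c_{k-1}}$.

**Theorem 2.** *For every initial configuration and every $k$, the set $\mathcal C_k=(c_{k-1},c_k]$ is a stable cloud, and $X_n(t)/t\to s_k$ a.s. for each $n\in\mathcal C_k$.*

*Proof.* Write $(i,j]=\mathcal C_k$ and $\rho_n=L_k(A_n)/w_n$. Then $\rho_n\le1$ for all $n$, $\rho_i=\rho_j=1$, and $0<\rho_n<1$ for $i<n<j$. By (2),
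$$b_n\rho_n-a_n\rho_{n-1}=s_k\qquad(n\ge1).\tag{3}$$
Comparing (3) at $n$ and $n+1$ gives
$$(b_n+a_{n+1})\rho_n=a_n\rho_{n-1}+b_{n+1}\rho_{n+1}.\tag{4}$$

Regard the gap $Q_n=X_{n+1}-X_n-1$ as a queue of holes, and put $Q_0=\infty$. The left clock of particle $n$ moves a hole from queue $n-1$ to queue $n$, if there is one. Its right clock does the reverse.

Such a move preserves the coordinatewise order of two configurations. Indeed, if only the larger one moves a hole, then the source queue of the smaller one is empty. We can therefore bound $Q$ by two finite networks, run with the same clocks and the same initial queue lengths. Both networks below are irreducible.

*Upper network $Q^+$* (needed only if $j>i+1$). Keep the queues $i<n<j$, and treat queues $i$ and $j$ as never empty. This only adds arrivals, so $Q_n\le Q_n^+$. Since $\rho_i=\rho_j=1$, equation (4) says that $(\rho_n)_{i<n<j}$ solves the traffic equations.

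*Lower network $Q^-$.* Since $s_k<0$ and $A_n\to\infty$, there is a first index $N$ with $\rho_N\le0$, and $N>j$. Fix $\alpha\in(0,1)$. Keep the queues $0<n<N$, with three changes:

- admit each hole coming from queue $0$ only with probability $\alpha\rho_0$;
- admit no hole from queue $N$;
- at an extra rate $b_N|\rho_N|/\rho_{N-1}$, delete a hole from queue $N-1$ if there is one.

These changes only remove holes, so $Q_n^-\le Q_n$. By (4), the numbers $\alpha\rho_n\in(0,1)$ solve the traffic equations. At $n=N-1$, the extra deletions account for the term $b_N\rho_N\le0$.

Apply Jackson's theorem and the convergence and ergodic theorems for Markov chains to $Q^\pm$, and then let $\alpha\uparrow1$. For $i\le n\le j$ and every $B\in\mathbb N$ we get
$$P(Q_n(t)\ge B)\to\rho_n^B,\qquad \frac1t\int_0^t\mathbf 1\{Q_n(u)>0\}\,du\to\rho_n\quad\text{a.s.}\tag{5}$$
At $n=i,j$ no upper bound is needed, since $\rho_n=1$. At $n=0$ the claim is trivial.

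In particular, $Q_i(t)$ and $Q_j(t)$ tend to infinity in probability, even if a neighbouring cloud has the same speed. The inner gaps are tight, because stationarity of the law $\pi$ for $Q^+$ gives $P(Q^+(t)\in\cdot)\le\pi(\cdot)/\pi(Q^+(0))$ for all $t$. So $(i,j]$ is a stable cloud.

Finally, for $i<n\le j$,
$$X_n(t)-X_n(0)-\int_0^t\big(b_n\mathbf 1\{Q_n(u)>0\}-a_n\mathbf 1\{Q_{n-1}(u)>0\}\big)\,du$$
is a martingale with variance at most $(a_n+b_n)t$. It is therefore $o(t)$ almost surely. By (5) and (3), $X_n(t)/t\to s_k$. ∎

This proves the cloud decomposition in Theorem 1, its independence of the initial configuration, and part (i). The rest of the proof concerns only the environment. Assume (A) and (B) from now on.

## 3. Replacing depths by Pareto marks

Let $\mu=\mathbb E\eta$. For $x\ge0$, let $\zeta$ be the exit time of $V$ from $[-x,0]$. If $D\le x$, then $\zeta=T$ and $V(\zeta)=\eta$. If $D>x$, then $-x-\kappa\le V(\zeta)<-x$. Optional stopping gives $\mathbb EV(\zeta)=0$, that is, $\mu=\mathbb E[\eta-V(\zeta);D>x]$. Hence
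$$\frac{\mu}{x+2\kappa}\le\mathbb P(D>x)\le\frac\mu x.\tag{6}$$
By taking left limits, the upper bound also holds for $\mathbb P(D\ge x)$.

Use independent extra randomness for each excursion as follows. Given $D_n=x$, choose $U_n$ uniformly between $\mathbb P(D>x)$ and $\mathbb P(D\ge x)$. This is the probability integral transform, so $U_n$ is uniform on $(0,1)$. Give excursion $n$ the *mark* $W_n=\mu/U_n$. The marked excursions are i.i.d., and by (6),
$$\mathbb P(W_n>x)=\mu/x\quad(x\ge\mu),\qquad D_n\le W_n\le D_n+2\kappa.\tag{7}$$

Let $1=n_1<n_2<\cdots$ be the indices at which $(W_n)$ reaches a new maximum. Put
$$r_k=W_{n_k},\qquad g_k=\tau_{n_k-1},$$
so that $r_k$ is the $k$th record mark and $g_k$ is the start of its excursion. Let $\mathcal G_k$ be generated by the first $n_k$ marked excursions. Set $r_0=\mu$ and let $\mathcal G_0$ be trivial.

Given $\mathcal G_{k-1}$, excursion $n_k$ is a marked excursion conditioned on $W>r_{k-1}$. By (7),
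$$\Xi_k:=r_k/r_{k-1}\ \text{ is Pareto and independent of }\mathcal G_{k-1}.\tag{8}$$
The variables $\log\Xi_k$ are thus i.i.d. exponential with mean $1$, and
$$k^{-1}\log r_k\to1\quad\text{a.s.}\tag{9}$$

For $i<j$, denote the largest drop of $V$ on $[i,j)$ by
$$R(i,j)=\max_{i\le p\le q<j}\big(V(p)-V(q)\big).$$
Between ladder epochs it is the largest depth:
$$R(\tau_m,\tau_n)=\max_{m<\ell\le n}D_\ell.\tag{10}$$

**Lemma 3.** *Almost surely, for all large $k$:*

*(a) $r_{k+1}>r_k+\sqrt{r_k}$, and $W_n\le r_k-\sqrt{r_k}$ for $n_k<n<n_{k+1}$;*

*(b) $g_{k+1}\le r_k^4$;*

*(c) the ladder height $\eta_{n_{k+1}-1}$ at the epoch $g_{k+1}$ is at least $\exp(-r_k^{1/3})$.*

*Proof.* Each part uses the first Borel–Cantelli lemma.

(a) It suffices that the first mark after index $n_k$ to exceed $r_k-\sqrt{r_k}$ also exceeds $r_k+\sqrt{r_k}$. Given $\mathcal G_k$, this fails with probability at most
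$$1-\frac{r_k-\sqrt{r_k}}{r_k+\sqrt{r_k}}\le2r_k^{-1/2}.$$
By (8), $\mathbb Er_k^{-1/2}=\mu^{-1/2}(2/3)^k$, which is summable.

(b) The interval $[0,n)$ contains $\lfloor\sqrt n\rfloor-1$ successive blocks of $\lfloor\sqrt n\rfloor$ steps. By the central limit theorem, for large $n$ the walk drops by $n^{1/4}$ across each block with probability bounded away from $0$. So $\mathbb P(R(0,n)<n^{1/4})\le e^{-c\sqrt n}$ for some $c>0$ and all large $n$. Hence $n\le R(0,n)^4$ eventually. Now use $R(0,g_{k+1})\le r_k$, which follows from (7) and (10).

(c) The events $\{W_{n+1}>W_m\text{ for all }m<n\}$ and $\{\log(1/\eta_n)>n^{1/12}\}$ involve different excursions, so they are independent. The probabilities of their intersections sum to
$$\sum_{n\ge1}\frac1n\,\mathbb P\big(\log(1/\eta)>n^{1/12}\big)\le1+12\,\mathbb E\log^+\log^+(1/\eta)<\infty.$$
So $\log(1/\eta_n)\le n^{1/12}$ for $n=n_{k+1}-1$ and all large $k$. For this $n$, part (b) gives $n\le\tau_n=g_{k+1}\le r_k^4$. ∎

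By (a) and (7), for large $k$ excursion $n_{k+1}$ is strictly deeper than all earlier ones, while $D_n<D_{n_k}$ for $n_k<n<n_{k+1}$. Thus depths and marks eventually have the same record indices, and
$$\text{the sets }\{g_k:k\ge1\}\text{ and }\{h_k:k\ge1\}\text{ differ in finitely many elements, a.s.}\tag{11}$$

## 4. The hull follows the records

**Proposition 4.** *Almost surely, for all large $k$, the interval $(g_k,g_{k+1}]$ is one of the clouds of Theorem 2, and its speed $s$ satisfies*
$$r_k-3\kappa\le\log(1/|s|)\le r_k+2r_k^{1/3}.\tag{12}$$

*Proof.* Write $g=g_{k+1}$. Let $(i,j]$ be the cloud containing particle $g$, with line $L$ and speed $s$. Since $L$ is strictly decreasing and lies on or below all the points, $w$ reaches a strict new minimum wherever it touches $L$. So $i$ and $j$ are ladder epochs.

The line $L$ is positive on $[0,A_j]$. Hence, for $0\le p\le q<j$,
$$w_p\ge L(A_p)\ge|s|(A_{q+1}-A_p)\ge\varepsilon|s|w_q.$$
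In the other direction, $s$ is the least slope from point $i$. By (2) and Lemma 3(b),(c),
$$|s|\ge\frac{w_i-w_g}{A_g-A_i}=\frac{1-e^{-(V(g)-V(i))}}{\sum_{q=i}^{g-1}a_{q+1}^{-1}e^{V(i)-V(q)}}\ge\frac{\tfrac12\exp(-r_k^{1/3})}{\varepsilon^{-1}r_k^4\,e^{R(i,g)}}.$$
Taking logarithms, we get for large $k$
$$R(0,j)-\kappa\ \le\ \log(1/|s|)\ \le\ R(i,g)+2r_k^{1/3}.\tag{13}$$

We now read off everything from (13), using (7), (10) and Lemma 3(a).

- We have $R(0,j)\ge r_k-2\kappa$ and $R(i,g)\le r_k$. This gives (12).
- If $j>g_{k+1}$, then $R(0,j)\ge r_{k+1}-2\kappa>r_k+\sqrt{r_k}-2\kappa$. For large $k$ this contradicts the upper bound in (12).
- If $i>g_k$, then $R(i,g)\le r_k-\sqrt{r_k}$. For large $k$ this contradicts the lower bound in (12).

So $j=g_{k+1}$ and $i\le g_k$. The same conclusion for $k-1$ shows that a cloud ends at $g_k$. Therefore $i=g_k$. ∎

Together with (11), this identifies the clouds as claimed in Theorem 1. It also gives an integer-valued random variable $K$ such that, almost surely,
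$$\mathcal C_k=(g_{k+K},g_{k+K+1}]\ \text{ for large }k,\qquad \log(1/|s_k|)\sim r_{k+K}.\tag{14}$$
Part (ii) follows from (9) and (14).

## 5. The limit laws

The random shift $K$ does not affect the limits.

**Lemma 5.** *Let $\Gamma_k$ and $\Gamma$ be random vectors such that $\mathbb E[f(\Gamma_k)\mid\mathcal G_{k-1}]\to\mathbb Ef(\Gamma)$ a.s. for every bounded continuous $f$. Then $\Gamma_{k+K}\Rightarrow\Gamma$. (Define $\Gamma_k$ arbitrarily for $k\le0$.)*

*Proof.* The event $F=\{K=m\}$ is determined by the marked excursions, so $\mathbb P(F\mid\mathcal G_{k-1})\to\mathbf 1_F$ in $L^1$. Hence
$$\mathbb E[f(\Gamma_k);F]=\mathbb E\big[\mathbb E[f(\Gamma_k)\mid\mathcal G_{k-1}]\,\mathbb P(F\mid\mathcal G_{k-1})\big]+o(1)\to\mathbb P(F)\,\mathbb Ef(\Gamma).$$
Replace $k$ by $k+m$ and sum over $m$, by dominated convergence. ∎

**Proof of (iii).** By (8), Lemma 5 applies to $\Gamma_k=(\Xi_{k+1},\dots,\Xi_{k+m+1})$. By (14), $\xi_k/\Xi_{k+K+1}\to1$ almost surely. ∎

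For (iv), define for $\theta>0$ and $x\ge\mu$
$$\psi(\theta,x)=1-\mathbb E\big[e^{-\sigma^2\theta^2T/2};\,W\le x\big].$$
This is positive, continuous and decreasing in $x$. Let $\Sigma_x$ be the total length of the excursions before the first one whose mark exceeds $x$. Summing over the number of these excursions gives
$$\mathbb Ee^{-\sigma^2\theta^2\Sigma_x/2}=\sum_{m\ge0}\big(1-\psi(\theta,x)\big)^m\,\frac\mu x=\frac{\mu}{x\,\psi(\theta,x)}.\tag{15}$$

**Lemma 6.** *For each $\theta>0$, we have $x\,\psi(\theta/x,x)\to\mu\theta\coth\theta$ as $x\to\infty$.*

*Proof.* Put $\lambda=\sigma^2\theta^2/(2x^2)$ and $\psi=\psi(\theta/x,x)$. Since $\log\mathbb Ee^{uV(1)}\sim\sigma^2u^2/2$ as $u\to0$, the equation $\mathbb Ee^{uV(1)}=e^\lambda$ has roots $u_\pm=(\pm\theta+o(1))/x$. The martingales $e^{u_\pm V(n)-\lambda n}$ are bounded up to the exit time $\zeta$ from $[-x,0]$. Optional stopping gives Wald's identity
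$$1=\mathbb E\big[e^{u_\pm\eta-\lambda T};D\le x\big]+\mathbb E\big[e^{u_\pm V(\zeta)-\lambda\zeta};D>x\big].$$

In the first term, $e^{u_\pm\eta}=1\pm\theta\eta/x+o(1/x)$ uniformly, and $\mathbb E[\eta e^{-\lambda T};D\le x]\to\mu$ by bounded convergence. By (6) and (7), the events $\{W\le x\}\subseteq\{D\le x\}$ differ in probability by $O(x^{-2})$. So the first term is $1-\psi\pm\mu\theta/x+o(1/x)$.

In the second term, $e^{u_\pm V(\zeta)}=e^{\mp\theta}+o(1)$ uniformly. Also $J:=x\,\mathbb E[e^{-\lambda\zeta};D>x]$ is at most $\mu$, by (6). Thus, for both signs,
$$x\psi=\pm\mu\theta+Je^{\mp\theta}+o(1).$$
Multiply by $e^{\pm\theta}$ and subtract the two equations. This eliminates $J$ and gives $x\psi\sinh\theta=\mu\theta\cosh\theta+o(1)$. ∎

**Proof of (iv).** Condition on $\mathcal G_{k-1}$, write $r=r_{k-1}$, and fix $\beta,\theta>0$. Put
$$H_k=\frac{\sigma^2(g_{k+1}-g_k)}{r^2},\qquad \phi_r(y)=r\,\psi(\theta/r,ry)\quad(y\ge1).$$
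The length $g_{k+1}-g_k$ has two parts.

The first is the length $T_{n_k}$ of an excursion conditioned on $W>r$, an event of probability $\mu/r$. By the definition of $\psi$,
$$\mathbb E\big[e^{-\sigma^2\theta^2T_{n_k}/(2r^2)};\ \Xi_k\in dy\ \big|\ \mathcal G_{k-1}\big]=-\frac{d\phi_r(y)}{\mu}.$$

The second is the total length of the excursions strictly between $n_k$ and $n_{k+1}$. Given $\mathcal G_k$, with $\Xi_k=y$, it has the law of $\Sigma_{ry}$. By (15) it contributes the factor $\mu/(y\phi_r(y))$. Therefore
$$\mathbb E\big[e^{-\beta\Xi_k-\theta^2H_k/2}\ \big|\ \mathcal G_{k-1}\big]=\int_1^\infty\frac{e^{-\beta y}}{y}\,d\big(-\log\phi_r(y)\big).\tag{16}$$

By Lemma 6, $\phi_r(y)\to\mu\theta\coth(\theta y)$ as $r\to\infty$. These functions are monotone and the limit is continuous. So on each interval $[1,M]$ the measures $d(-\log\phi_r)$ converge weakly to
$$d\big(-\log\coth(\theta y)\big)=\frac{2\theta\,dy}{\sinh2\theta y}.$$
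The range $y>M$ contributes at most $\mathbb P(\Xi_k>M)=1/M$ to (16). Hence (16) converges to
$$\int_1^\infty e^{-\beta y}\,\frac{2\theta y}{\sinh2\theta y}\,\frac{dy}{y^2}=\mathbb Ee^{-\beta\Xi-\theta^2\Xi^2Y/2},$$
where $\Xi$ is Pareto and independent of $Y$. The equality follows from (1).

The conditional law of $(\Xi_k,H_k)$ depends only on $r_{k-1}$, which tends to infinity almost surely. By the continuity theorem for Laplace transforms, it converges to the law of $(\Xi,\Xi^2Y)$. So Lemma 5 applies to
$$\Gamma_k=\frac{H_k}{\Xi_k^2}=\frac{\sigma^2(g_{k+1}-g_k)}{r_k^2},\qquad\Gamma=Y.$$
With (14), this proves (iv) and completes the proof of Theorem 1. ∎

## 6. The speed of a given particle

The same computation gives [1, Theorem 1.5], again under the weaker hypothesis.

**Corollary 7.** *Assume (A) and (B), and let $v_n<0$ be the speed of particle $n$. Then, for $z>0$,*
$$\mathbb P\big(\log(1/|v_n|)\le\sigma z\sqrt n\big)\to\frac8{\pi^2}\sum_{m\ge0}\frac{e^{-\pi^2(2m+1)^2/(8z^2)}}{(2m+1)^2}.$$

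*Proof.* By (15) and Lemma 6, $\sigma^2\Sigma_x/x^2\Rightarrow\Sigma$ as $x\to\infty$, where
$$\mathbb Ee^{-\theta^2\Sigma/2}=\frac{\tanh\theta}{\theta}=\sum_{m\ge0}\frac1{\theta^2/2+\pi^2(2m+1)^2/8}.$$
So $\Sigma$ has density $\sum_{m\ge0}e^{-\pi^2(2m+1)^2u/8}$ for $u>0$.

Define $k(n)$ by $g_{k(n)}<n\le g_{k(n)+1}$. By Proposition 4, $\log(1/|v_n|)\sim r_{k(n)}$ almost surely. Moreover, $r_{k(n)}\le x$ if and only if $\Sigma_x\ge n$. Taking $x=\sigma z\sqrt n$ gives
$$\mathbb P\big(r_{k(n)}\le\sigma z\sqrt n\big)\to\mathbb P(\Sigma\ge z^{-2}),$$
which is the stated series. The limit is continuous in $z$, so the result follows. ∎
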